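# A short proof of the Jonasson–Steif theorems on dynamical circle covering

Claude

*Autonomous unpublished manuscript*

**Abstract.** Jonasson and Steif studied Dvoretzky's random covering of the circle when the arcs move by Brownian motion or are resampled at Poisson times. We give one short, elementary proof of their theorems on exceptional times and Hausdorff dimension. It treats both dynamics together, both for a fixed point and for the whole circle. The main step is to reflect a space-time box in time and apply inclusion–exclusion. The same proof closes the gaps between their necessary and sufficient conditions and turns their dimension inequalities into equalities.

## 1. Results and background

Let 𝕋 = ℝ/ℤ, and let |x| be the distance from x to 0. As in [JS], fix lengths $\ell_k\le 1/2$ such that, for some integer M,

$$\frac1{Mk}\le \ell_k\le \frac Mk\qquad(k\ge1).\tag{1}$$

Let $I_k(t)$ be the open arc of length $\ell_k$ centred at $U_k(t)$. The centres $(U_k(t))_{t\in\mathbb R}$ are independent stationary processes with uniform marginals, of one of two kinds.

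* **Brownian model.** $U_k$ is a standard Brownian motion on 𝕋. In this model we put α = 2.
* **Poisson model.** $U_k$ is resampled uniformly at rate $\ell_k^{-\alpha}$, where α ≥ 0. Paths are right-continuous.

Put $S_0=[0,1]\times\{0\}$ and $S_1=[0,1]\times\mathbb T$. For d ∈ {0,1} let

$$F_d=\{(t,x)\in S_d:\ x\in I_k(t)\text{ for only finitely many }k\}.$$

Thus $F_0$ records the times at which a fixed point is uncovered, and $F_1$ is the whole uncovered space-time set. Write

$$L_n=\sum_{k\le n}\ell_k,\qquad u_n=\prod_{k\le n}(1-\ell_k),\qquad \Sigma(b)=\sum_{n\ge1}\frac{e^{L_n}}{n^{1+b}},\qquad \beta=\inf\{b:\Sigma(b)<\infty\}.$$

We write dim for Hausdorff dimension, with dim ∅ = 0.

**Theorem 1.** *Consider the Brownian model, or the Poisson model with α > 0.*

**(a)** *Let d ∈ {0,1}. If Σ(α+d) < ∞, then $F_d\neq\emptyset$ almost surely. Otherwise $F_d=\emptyset$ almost surely.*

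**(b)** *Put $\Delta=(\alpha+1-\beta)^+$. Almost surely,*

$$\dim F_0=\Big(1-\frac\beta\alpha\Big)^+,\qquad
\dim F_1=\begin{cases}\min\{\Delta,\ 1+(\Delta-1)/\alpha\},&\alpha\ge1,\\ \min\{\Delta/\alpha,\ 1+\Delta-\alpha\},&\alpha\le1,\end{cases}$$

*and the projections of $F_1$ to time and to space have dimensions min{1, Δ/α} and min{1, Δ} respectively.*

**Theorem 2.** *In the Poisson model with α = 0, almost surely $F_0=\emptyset$. If*

$$\sum_{n\ge2}\frac{e^{L_n}}{n^2\log n}<\infty,\tag{2}$$

*then $F_1\ne\emptyset$ almost surely. Otherwise $F_1=\emptyset$ almost surely.*

In particular, suppose $\ell_n=c/n$ for large n. Then β = c. There are exceptional times for a fixed point exactly when c < α, and for the circle exactly when c < α+1. The Brownian thresholds are 2 and 3.

### Previous results

Shepp [S] solved the static problem. Jonasson and Steif [JS, Theorems 1.2–1.6] proved the following.

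* They proved all the existence statements above.
* They proved the converse for a fixed point in the Poisson model.
* In the other cases they proved emptiness when $\liminf n^{\alpha+d}u_n<\infty$, or when $\liminf n(\log n)u_n<\infty$ if α = 0.
* They found the dimensions of $F_0$ and $F_1$. For the two projections they obtained only upper bounds in the intermediate ranges.

For α = 0, Jonasson [J] later proved emptiness when $\limsup nu_n<\infty$.

Each of these emptiness conditions makes the relevant series diverge. Indeed, $u_n$ is comparable to $e^{-L_n}$. Under the conditions of [JS], the sum of the terms from n to 2n therefore does not tend to zero. Under the condition of [J], the terms of (2) are at least a constant times 1/(n log n). So Theorems 1 and 2 contain all these results. We do not discuss the auxiliary Theorems 1.7 and 1.8 of [JS], which concern other kinds of exceptional times.

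### What is new

**The proof.** I know of no proof of Theorems 1.2–1.5 of [JS] other than the original. That proof uses:

* a separate correlation computation for each of the four problems;
* Kahane's lemma on exponential integrals of convex functions;
* potential theory of reversible Markov processes, for critical cases such as c = 2 and c = 3;
* a stopping-time argument, for the Poisson fixed-point problem;
* a slicing theorem, the static dimension theorem and further energy computations, for the dimensions.

Here one recursion (Section 3) gives all the emptiness statements of Theorem 1, including the critical cases. One integral (Section 4) gives all the existence statements and all the lower bounds on dimension. No covering theorem and no lemma of [JS] is used. Beyond basic probability and measure theory, we need only the following standard fact, and only for the dimensions.

> **Frostman's energy criterion** [M, Chapter 8]. If a compact set carries a nonzero finite measure ν with $\iint \operatorname{dist}(z,z')^{-s}\,d\nu(z)\,d\nu(z')<\infty$, then its dimension is at least s.

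**The statements.** To my knowledge, the exact criteria are new except in the Poisson fixed-point case. For example, the Brownian case $\ell_n=3/n-1/(n\log n)$, left open in [JS], has no exceptional times. The equalities for the projections answer Question 2 of [JS].

**Credit for ideas.** The second-moment method for coverings goes back to Billard and Kahane; see [K]. The upper bound in Lemma 3, and its use for upper bounds on dimension, follow [JS]. Untouched boxes and incompletely covered boxes are both used in [BJT]. Telescoping reciprocals is a classical device for branching processes and percolation on trees; compare [A, L]. Zhou [Z] recently used it for static coverings of tori by balls with arbitrary decreasing radii, through Poissonization and positively associated population recursions. The new point here is that reflection positivity, a familiar property of reversible Markov processes, gives the required recursion directly.

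## 2. Preliminaries

Positive constants C and ε may change from line to line. They never depend on the scale or on the index of an arc. We write ≍ for equality up to such constants.

By (1), we have $u_n\asymp e^{-L_n}$, and $u_m\asymp u_n$ whenever m ≍ n. Grouping terms into geometric blocks shows that, if $n_j\asymp\lambda^j$ with λ > 1, then

$$\Sigma(b)<\infty\iff\sum_j\frac1{n_j^{\,b}\,u_{n_j}}<\infty.\tag{3}$$

Let

$$W_k=\{(t,x)\in\mathbb R\times\mathbb T:\ x\notin I_k(t-)\cap I_k(t)\}.$$

This is the set left vacant by arc k, with a convention at jump times that makes it closed and treats both directions of time alike. The $W_k$ are independent, their laws are translation invariant, and $P(z\in W_k)=1-\ell_k$. Put

$$V_n=\bigcap_{k\le n}W_k,\qquad V_{>n}=\bigcap_{k>n}W_k,\qquad V=\bigcap_{k\ge1}W_k.$$

Almost surely no two arcs jump at the same time. The convention thus affects at most one arc at any time, and

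$$F_d=\bigcup_{m\ge0}(V_{>m}\cap S_d).$$

This is a countable union of random compact sets, so the events considered below are measurable. It also gives two reductions.

* *It suffices to prove emptiness and upper bounds on dimension for $V\cap S_d$.* Indeed, $V_{>m}$ is the set V for the sequence $(\ell_{m+k})_{k\ge1}$. This sequence satisfies (1) with another M, and the shift does not affect the convergence of any of our series.
* *It suffices to prove nonemptiness and lower bounds on dimension for $V\cap S_d$ with positive probability.* Indeed, $F_d$ is unchanged when finitely many arcs are altered, so Kolmogorov's zero–one law applies.

We say that one set *hits* another if they intersect. An *h × r box* is a translate of [0,h] × [0,r], where r = 0 is allowed. The first lemma says that, for the first n arcs, a small box behaves like a point.

**Lemma 3.** *Fix K. Let Q be an h × r box with r ≤ K/n and $h\le Kn^{-\alpha}$. If α = 0, assume instead that r ≤ K/n and h ≤ K/log n. Then, for all large n,*

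$$\varepsilon u_n\le P(Q\subset V_n)\le P(V_n\text{ hits }Q)\le Cu_n.$$

*Proof.* Take Q = [0,h] × [0,r]. For k ≤ n, let $\delta_k$ be the probability that $W_k$ hits Q without containing it. Both $P(Q\subset W_k)$ and $P(W_k\text{ hits }Q)$ are within $\delta_k$ of $1-\ell_k$. Since $\ell_k\le1/2$, both lie between $(1-\ell_k)(1-2\delta_k)$ and $(1-\ell_k)(1+2\delta_k)$. If $V_n$ hits Q, then so does each $W_k$ with k ≤ n. By independence, it therefore suffices to show that

$$\sum_{k\le n}\delta_k\le C\qquad\text{and}\qquad\max_{k\le n}\delta_k\to0.\tag{4}$$

In the Brownian model, write $U_k(t)=U_k(0)+B_t$. The event defining $\delta_k$ requires an endpoint of $I_k(0)$ to lie within $r+\max_{t\le h}|B_t|$ of 0. Hence $\delta_k\le C(r+\sqrt h)\le C/n$.

In the Poisson model, the event requires either an endpoint of $I_k(0)$ in [0,r], or a jump during [0,h] whose old or new arc hits [0,r]. Bounding the probability of such a jump by the expected number of them gives

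$$\delta_k\le 2r+2h\ell_k^{-\alpha}(\ell_k+r)\le C\big(n^{-1}+hk^{\alpha-1}\big).$$

In both models (4) follows. ∎

## 3. Divergence implies covering

Let α > 0 and suppose that V hits $S_d$ with positive probability. We show that Σ(α+d) < ∞.

For j ≥ 0 put

$$n_j=2^{\lfloor j/\alpha\rfloor},\qquad Q_j=[0,2^{-j}]\times[0,d/n_j],\qquad p_j=P(V\text{ hits }Q_j).$$

The set $S_d$ is the union of $N_j=2^jn_j^d\asymp n_j^{\alpha+d}$ translates of $Q_j$. The expected number of them hit by V is

$$a_j=N_jp_j\ge P(V\text{ hits }S_d)>0.$$

Fix a large j. Write $n=n_j$ and $q=P(V_{>n}\text{ hits }Q_j)$. Independence and Lemma 3 give

$$p_j\le Cu_nq.\tag{5}$$

Let $Q_j^-$ be the mirror image of $Q_j$ under t ↦ −t, and let 𝒢 be the σ-field generated by all the centres at time 0. Given 𝒢, the future and the reflected past of $V_{>n}$ are independent and identically distributed. Therefore

$$P(V_{>n}\text{ hits both }Q_j\text{ and }Q_j^-)=E\big[P(V_{>n}\text{ hits }Q_j\mid\mathcal G)^2\big]\ge q^2.$$

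By Lemma 3, the independent event $\{Q_j\cup Q_j^-\subset V_n\}$ has probability at least $\varepsilon u_n$. So V hits both boxes with probability at least $\varepsilon u_nq^2$. Inclusion–exclusion and (5) now give

$$P(V\text{ hits }Q_j\cup Q_j^-)\le 2p_j-\varepsilon p_j^2/u_n.$$

The box $Q_{j-1}$ is the union of $N_j/(2N_{j-1})$ translates of $Q_j\cup Q_j^-$. A union bound yields, for all large j,

$$a_{j-1}\le a_j-\frac{\varepsilon a_j^2}{N_ju_{n_j}}.\tag{6}$$

In particular $a_{j-1}\le a_j$, and so

$$\frac{\varepsilon}{N_ju_{n_j}}\le\frac{a_j-a_{j-1}}{a_j^2}\le\frac1{a_{j-1}}-\frac1{a_j}.\tag{7}$$

The right side telescopes. Hence $\sum_j1/(N_ju_{n_j})<\infty$, which by (3) says that Σ(α+d) < ∞. This proves the emptiness half of Theorem 1(a). ∎

## 4. Convergence implies non-covering

### Two-point estimate

Let o = (0,0). For z = (t,x) with |t| ≤ 1, put

$$\gamma_k(z)=P(o\notin W_k,\ z\notin W_k),\qquad\Gamma(z)=\sum_{k\ge1}\gamma_k(z).$$

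Since $1+y\le e^y$,

$$P(o,z\in V_n)=\prod_{k\le n}\big(1-2\ell_k+\gamma_k(z)\big)\le Cu_n^2e^{\Gamma(z)}.\tag{8}$$

The displacement $Z_k=U_k(t)-U_k(0)$ is independent of $U_k(0)$. If arc k covers both o and z, then $|Z_k-x|<\ell_k$. Hence

$$\gamma_k(z)\le\ell_k\,P(|Z_k-x|<\ell_k).\tag{9}$$

In the Poisson model, $Z_k$ is 0 if there is no jump and is uniform otherwise. So in that model

$$P(|Z_k-x|<\ell_k)\le2\ell_k+\mathbf 1_{\{|x|<\ell_k\}}\,e^{-|t|/\ell_k^\alpha}.\tag{10}$$

**Lemma 4.** *Let α > 0 and $\rho=\rho(z)=\max\{|t|^{1/\alpha},|x|\}$. If ρ ≥ 1/m, then $\Gamma(z)\le L_m+C$.*

*Proof.* By (9), the terms k ≤ m contribute at most $L_m$. It suffices to prove

$$P(|Z_k-x|<\ell_k)\le C\ell_k/\rho,\tag{11}$$

since the remaining terms then contribute at most $Cm\sum_{k>m}\ell_k^2\le C$. Note that ρ ≤ 1. We may assume $\ell_k<\rho/2$, as (11) is trivial otherwise.

In the Poisson model, the last term of (10) vanishes unless $|t|=\rho^\alpha$. In that case it is at most $e^{-(\rho/\ell_k)^\alpha}\le C\ell_k/\rho$.

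In the Brownian model, the probability is zero if t = 0. Otherwise let φ be the N(0,|t|) density on ℝ. Since φ decreases on [0,∞), the density of $Z_k$ at y ∈ 𝕋 is at most

$$2\sum_{i\ge0}\varphi(|y|+i)\le2\varphi(|y|)+1\le\frac{C}{\max\{|t|^{1/2},|y|\}}.$$

The denominator is at least ρ/2 when $|y-x|<\ell_k$. This gives (11). ∎

### Second moment

Fix σ, τ ∈ [0,1), with τ = 0 if d = 0. Let

$$g(t,x)=|t|^{-\sigma}|x|^{-\tau},\qquad\mathcal E(\nu)=\iint g(z-z')\,d\nu(z)\,d\nu(z'),$$

where a factor with exponent zero equals 1. For |t| ≤ 1, the function g is lower semicontinuous and at least 1. Put

$$J=\int_{-1}^1\!\int g(t,x)\,e^{\Gamma(t,x)}\,dx\,dt.$$

Here dx is Lebesgue measure on 𝕋 if d = 1, and the unit mass at 0 if d = 0.

**Lemma 5.** *Let α ≥ 0. If J < ∞, then with positive probability $V\cap S_d$ carries a nonzero finite measure ν with ℰ(ν) < ∞.*

*Proof.* Let $\nu_n$ be the restriction of $u_n^{-1}\,dx\,dt$ to $V_n\cap S_d$, and let $X_n$ be its mass. Then $EX_n=1$ and $X_n^2\le\mathcal E(\nu_n)$. By (8), $E\,\mathcal E(\nu_n)\le A$, where A = CJ. The Paley–Zygmund and Markov inequalities give

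$$P\big(X_n\ge\tfrac12,\ \mathcal E(\nu_n)\le8A^2\big)\ge\frac1{4A}-\frac1{8A}=\frac1{8A}.$$

So with probability at least 1/(8A), this event occurs for infinitely many n. Along those n the masses are bounded, and we take a weak subsequential limit ν. It has mass at least 1/2. It is carried by each of the decreasing compact sets $V_m\cap S_d$. By lower semicontinuity, $\mathcal E(\nu)\le8A^2$. ∎

Now let α > 0 and put b = α+d−ασ−τ. The integral of g over $\{\rho\le2^{-i}\}$ is at most

$$C\,2^{-i\alpha(1-\sigma)}\,2^{-id(1-\tau)}=C\,2^{-ib}.$$

On the shell $\{2^{-i-1}<\rho\le2^{-i}\}$, Lemma 4 gives $e^\Gamma\le C/u_{2^i}$. Thus $J\le C\sum_{i\ge0}2^{-ib}/u_{2^i}$. By (3),

$$\Sigma(\alpha+d-\alpha\sigma-\tau)<\infty\quad\Longrightarrow\quad J<\infty.\tag{12}$$

Taking σ = τ = 0 and applying Lemma 5 completes the proof of Theorem 1(a). ∎

## 5. Dimensions

We prove Theorem 1(b), using the reductions of Section 2. Note that β > 0 by (1), and that $F_0$ is isometric to its time projection.

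**Lower bounds.** There is nothing to prove if β ≥ α+d. Otherwise choose σ and τ as in Section 4 with

$$\alpha\sigma+\tau<\alpha+d-\beta.$$

By (12), Lemma 5 applies. The kernel g dominates each of

$$|t|^{-\sigma},\qquad|x|^{-\tau},\qquad\max\{|t|,|x|\}^{-\sigma-\tau}.$$

Apply Frostman's criterion to the two projections of ν and to ν itself. The time projection of $F_d$, its space projection, and $F_d$ itself then have dimensions at least σ, τ and σ+τ respectively.

It remains to take suprema. For d = 0, the supremum of σ is 1−β/α. For d = 1, the suprema of σ and τ are min{1, Δ/α} and min{1, Δ}. To maximize σ+τ, first increase the variable with the smaller coefficient in the constraint:

* For α ≥ 1, this gives Δ if Δ ≤ 1, and 1+(Δ−1)/α otherwise.
* For α ≤ 1, this gives Δ/α if Δ ≤ α, and 1+Δ−α otherwise.

These are the stated values.

**Upper bounds.** Fix $D>(\alpha+d-\beta)^+$ and put b = α+d−D, so that b < β. Then $\liminf n^bu_n=0$, since otherwise Σ(b′) would converge for every b′ > b.

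Cover $S_d$ by at most $Cn^{\alpha+d}$ boxes of size $n^{-\alpha}\times(d/n)$, and let $Y_n$ be the number hit by V. Lemma 3 gives $E[Y_n/n^D]\le Cn^bu_n$. By Fatou's lemma, almost surely $Y_n\le n^D$ for infinitely many n.

Projecting these boxes shows that the time and space projections of $V\cap S_d$ have dimensions at most D/α and D. Both dimensions are also at most 1. For $V\cap S_1$ itself, we cover the boxes by squares in two ways.

* If α ≥ 1, each box is covered by one square of side 1/n, or by $\lceil n^{\alpha-1}\rceil$ squares of side $n^{-\alpha}$. The dimension is at most min{D, (D+α−1)/α}.
* If α ≤ 1, each box is covered by one square of side $n^{-\alpha}$, or by $\lceil n^{1-\alpha}\rceil$ squares of side 1/n. The dimension is at most min{D/α, D+1−α}.

Let D decrease to $(\alpha+d-\beta)^+$ along a sequence. This completes the proof of Theorem 1. ∎

## 6. The case α = 0

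We prove Theorem 2. Arc k covers 0 throughout [0,1] with probability at least $\ell_k/e$. So $F_0=\emptyset$ almost surely by the Borel–Cantelli lemma, as observed in [JS].

Now take d = 1. As in (3), if $n_j\asymp\lambda^j$ with λ > 1, then (2) is equivalent to

$$\sum_{j\ge1}\frac1{j\,n_j\,u_{n_j}}<\infty.\tag{13}$$

**Convergence implies non-covering.** If |x| ≥ 1/m, the indicator in (10) vanishes for k ≥ Mm. So for |t| ≤ 1, (9) and (10) give

$$\Gamma(t,x)\le e^{-|t|}L_m+C\le(1-|t|/2)L_m+C.$$

Hence, for m ≥ 2,

$$\int_{-1}^1e^{\Gamma(t,x)}\,dt\le \frac{Ce^{L_m}}{L_m}\le\frac C{u_m\log m}.$$

Take σ = τ = 0 and sum over dyadic ranges of |x|. This gives $J\le C\sum_{j\ge1}1/(j2^ju_{2^j})$. If (2) holds, this sum is finite and Lemma 5 applies.

**Divergence implies covering.** Suppose that V hits $S_1$ with positive probability. We repeat Section 3 with boxes that lie side by side in space. For j ≥ 1 put

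$$n_j=M3^j,\qquad h_j=2^{-\lceil\log_2j\rceil},\qquad Q_j=[0,h_j]\times[0,3^{-j}],\qquad N_j=3^j/h_j\asymp jn_j.$$

Define $p_j$, $a_j$, n and q as before. Then (5) holds, and $a_j\ge P(V\text{ hits }S_1)>0$. Write $R=3^j$. Since $u_n\le n^{-1/M}$, (5) gives

$$Rq\ge\varepsilon a_jh_j/u_n\longrightarrow\infty.\tag{14}$$

For i ∈ ℤ/Rℤ, let $Q^i=Q_j+(0,i/R)$, and let $A_i$ be the event that $V_{>n}$ hits $Q^i$. Put

$$\theta=\max\{P(A_0\cap A_1),\ P(A_0\cap A_2)\}.$$

We claim that $P(A_0\cap A_i)\le\theta$ for every i ≠ 0. For i = ±1 this follows from rotation invariance, so let 2 ≤ i ≤ R−2. The arcs with k > n have length at most 1/R. Hence $A_i$ depends only on the visits of their centres to

$$H_i=\big[(i-\tfrac12)/R,\ (i+\tfrac32)/R\big),$$

which is disjoint from $H_0$. Choose a piecewise translation that is a bijection of 𝕋, fixes $H_0$ pointwise and translates $H_i$ onto $H_2$. Applying it to all centres preserves the law of the Poisson model. Therefore $P(A_0\cap A_i)=P(A_0\cap A_2)$, which proves the claim.

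By the Cauchy–Schwarz inequality,

$$(Rq)^2\le E\Big[\Big(\sum_i\mathbf 1_{A_i}\Big)^2\Big]\le Rq+R^2\theta.$$

With (14), this gives θ ≥ q²/2 for large j. By Lemma 3, $V_n$ contains $Q^0\cup Q^1\cup Q^2$ with probability at least $\varepsilon u_n$, independently of the $A_i$. So V hits at least two of these three boxes with probability at least $\varepsilon u_nq^2$. Using (5),

$$P(V\text{ hits }Q^0\cup Q^1\cup Q^2)\le3p_j-\varepsilon p_j^2/u_n.$$

The box $Q_{j-1}$ is the union of $h_{j-1}/h_j=N_j/(3N_{j-1})$ translates of $Q^0\cup Q^1\cup Q^2$. Thus (6) and (7) hold again, and $\sum_j1/(N_ju_{n_j})<\infty$. This is (13), so (2) holds. ∎
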